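\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{A\arabic{assumption}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\renewcommand{\H}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}

\title{The Wiener disorder problem with arbitrary observable shocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Wiener process acquires a drift at a hidden time, and the observer also sees the external shocks that may trigger this change. Sezer (2010) solved the Bayesian detection problem for Poisson shocks, each of which triggers the change with the same probability. We remove both assumptions. For any prior and any side information, jointly independent of the noise, the Bayes rule exists and is unique. The problem with a prescribed false alarm probability is then solved without randomization. If the conditional distribution of the change time is adapted to the shocks, the rule stops when the posterior probability reaches a random threshold. This threshold depends on the shocks alone and is the unique solution of a backward equation. For marked Poisson shocks with a background hazard, we give explicit formulas for the threshold and the Bayes risk; in Sezer's model they involve only finite sums of integrals. Finally, with a geometric prior on the index of the triggering shock, constant thresholds are optimal for all costs and initial probabilities if and only if the shocks form a Poisson process.
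\end{abstract}

\noindent\emph{AMS subject classifications.} Primary 62L10; secondary 62L15, 62C10, 60G40.\\
\emph{Key words.} Sequential change detection, observable shocks, optimal stopping, scale functions.

\section{Introduction}

Consider an observer who follows a Wiener process $X$ together with a stream of external shocks. At a hidden time $\Theta$, typically the time of one of the shocks, $X$ acquires a drift. The observer raises an alarm at a stopping time $\tau$ of the joint observation filtration and incurs the Bayes risk
\begin{equation}\label{risk}
R_c(\tau):=\P\{\tau<\Theta\}+c\,\E(\tau-\Theta)^+,\qquad c>0 .
\end{equation}
In the variational formulation, the expected delay is minimized subject to $\P\{\tau<\Theta\}\le\alpha$.

Without shocks and with an exponential prior, both problems were solved by Shiryaev \cite{Sh}: one stops when the posterior probability $\Pi_t$ of a change reaches a constant level. The finite horizon version is solved in \cite{GP}, and several simultaneous sources are treated in \cite{DPS}. General priors are reduced to optimal stopping problems in \cite{ZS}. Monotonicity and robustness for time-dependent intensities and random drifts are studied in \cite{EV}, and asymptotically optimal rules in \cite{BT}. In these models the change is not tied to observed events.

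Observable shocks were introduced by Moustakides \cite{Mou} under a minimax criterion. The Bayesian problem was solved by Sezer \cite{Sez}, the closest work to ours. There the shocks arrive at the times $T_n$ of a Poisson process with rate $\lambda$, and $\Theta=T_\zeta$, where $T_0=0$ and $\zeta$ is independent of the shocks with
\begin{equation}\label{geom}
\P\{\zeta=0\}=\pi,\qquad \P\{\zeta=n\}=(1-\pi)(1-p)^{n-1}p,\quad n\ge1 .
\end{equation}
Proposition 4.1 of \cite{Sez} shows that a constant threshold is optimal. The threshold and the risk are obtained as limits of an infinite sequence of free-boundary problems. Both the Poisson arrivals and the geometric prior are needed in that argument, since they make $\Pi$ a Markov process. They exclude clustered shocks, shocks of different severity, and systems that weaken with each shock.

We solve both formulations without these assumptions. Our first result allows any joint law of the change time, the side information and a positive post-change drift, provided they are independent of the noise. The Bayes rule is then unique (Theorem \ref{thm:unique}), and the Bayes rules solve the variational problem at every nontrivial level $\alpha$ (Theorem \ref{thm:var}). No Markov property, density or moment condition is required. An example shows that both conclusions can fail without independence.

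Suppose next that the new drift is a known constant and that the shocks trigger the change with probabilities determined by their own history. Then the Bayes rule is $\inf\{t:\Pi_t\ge b_t\}$, where $b$ depends on the shocks only. We construct $b$ by backward induction, with an explicit error bound for the value function, and characterize it as the unique solution of a backward equation (Theorem \ref{thm:threshold}). The form of this equation and the method of proof come from the representation problem of Bank and El Karoui \cite{BEK}.

For marked Poisson shocks with a constant background hazard, the threshold is a constant $r$. It is the root of
\[
\int_0^r\bigl[cz-\kappa(1-z)\bigr]m(z)\,dz=0,
\]
where $\kappa$ is the total hazard rate and the function $m$ does not depend on $c$ (Theorem \ref{thm:closed}). This formula contains Shiryaev's solution. In Sezer's model, $m$ is a finite sum of iterated integrals of elementary functions (Corollary \ref{cor:finite}). The derivation is modelled on the scale functions of L\'evy processes with one-sided jumps \cite[Chapter 8]{Kyp}. We also show that random thresholds cannot be avoided: under \eqref{geom} with $p<1$, the conclusion of \cite{Sez} holds only for Poisson shocks (Theorem \ref{thm:converse}). We do not treat drifts of unknown sign, and the converse is proved only for the prior \eqref{geom}.

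Section \ref{sec:problem} describes the model, and Section \ref{sec:unique} proves existence and uniqueness. Sections \ref{sec:dp} and \ref{sec:rule} construct the value function and the threshold. Section \ref{sec:const} deals with constant thresholds, and Section \ref{sec:var} with the variational formulation. The filtering formulas and two further proofs are in the appendices.

\section{Problem description}\label{sec:problem}

Let $(E,\mathcal E,\Q)$ be a probability space with a filtration $\mathbb H=(\H_t)$ satisfying the usual conditions. This filtration contains the shocks and any other side information. The space also carries a time $\Theta:E\to[0,\infty)$ and a process $(\mu_t)$ with right-continuous, locally integrable paths, such that
\[
\mu_t=0\quad\text{for }t<\Theta,\qquad \mu_t>0\quad\text{for }t\ge\Theta .
\]
Neither $\Theta$ nor $(\mu_t)$ needs to be adapted to $\mathbb H$. Negative drifts are covered by replacing $X$ with $-X$.

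Let $\Omega=E\times C[0,\infty)$, with coordinates $(e,X)$. Under $\P$, the first coordinate has law $\Q$, and
\[
W_t:=X_t-\int_0^t\mu_s\,ds
\]
is a Wiener process independent of it. Put $\F^0_t=\H_t\otimes\sigma(X_s:s\le t)$ and $\F_t=\bigcap_{s>t}\F^0_s$. A \emph{rule} is an $(\F_t)$-stopping time, and rules that agree almost surely are identified. We write
\[
A(\tau):=\P\{\tau<\Theta\},\qquad D(\tau):=\E(\tau-\Theta)^+,\qquad V(c):=\inf_\tau R_c(\tau)\le1 .
\]
A rule attaining $V(c)$ is a \emph{Bayes rule}. Theorems \ref{thm:unique} and \ref{thm:var} require nothing more. In Sections \ref{sec:dp}--\ref{sec:const} we add the following assumption.

\begin{assumption}\label{A1}
We have $\mu_t=\mu1_{\{t\ge\Theta\}}$ for a constant $\mu>0$, and $F_t:=\Q\{\Theta\le t\mid\H_\infty\}$ is $\H_t$-measurable for every $t$.
\end{assumption}

We choose $F$ right-continuous and nondecreasing, with limit $F_\infty=1$, and put $G:=1-F$. For example, let $N$ be any adapted point process with finite arrival times $T_n\uparrow\infty$. If $\Theta=T_\zeta$ with $\zeta$ independent of $\H_\infty$ and of arbitrary law, then $F_t$ is the distribution function of $\zeta$ evaluated at $N_t$. More generally, the $n$th shock may trigger the change with a probability $p_n$ that depends on its mark and on the past. Then $G_t=(1-\pi)\prod_{T_n\le t}(1-p_n)$.

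Let $\P_0$ be the product of $\Q$ and the Wiener measure. Put $L_t:=\exp\{\mu X_t-\mu^2t/2\}$ and
\begin{equation}\label{Psi}
\Psi^{t,y}_s:=y\frac{L_s}{L_t}+\int_{(t,s]}\frac{L_s}{L_u}\,dF_u\quad(s\ge t,\ y\ge0),\qquad \Psi:=\Psi^{0,F_0}.
\end{equation}
Since $d\Psi^{t,y}=\mu\Psi^{t,y}dX+dF$, the process $\Psi^{t,y}-F$ is a $\P_0$-martingale on $[t,\infty)$. Appendix \ref{app:filter} shows that, under Assumption \ref{A1},
\begin{equation}\label{reduction}
\Pi_t:=\P\{\Theta\le t\mid\F_t\}=\frac{\Psi_t}{\Psi_t+G_t},\qquad A(\tau)=\E_0G_\tau,\qquad D(\tau)=\E_0\int_0^\tau\Psi_t\,dt .
\end{equation}
It also shows that $\P$ and $\P_0$ are equivalent on each $\F_t$. Hence two rules agree $\P$-a.s.\ exactly when they agree $\P_0$-a.s. When working under $\P_0$ we complete the filtration, which changes stopping times only on null sets.

\section{Existence and uniqueness of a Bayes rule}\label{sec:unique}

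The loss $Y_t:=1_{\{t<\Theta\}}+c(t-\Theta)^+$ is lower semicontinuous in $t\in[0,\infty]$. This suffices for existence, by a standard lattice argument.

\begin{lemma}\label{lem:exist}
Let $(Y_t)_{t\in[0,\infty]}$ be any nonnegative measurable process with lower semicontinuous paths, and let $S$ be a stopping time of a right-continuous filtration. Suppose that $v:=\inf_{\tau\ge S}\E Y_\tau<\infty$. Then every minimizing sequence has a subsequence whose lower and upper limits are minimizers. If $\sigma$ and $\tau$ are minimizers, so are $\sigma\wedge\tau$ and $\sigma\vee\tau$.
\end{lemma}

\begin{proof}
Put $\epsilon(\tau)=\E Y_\tau-v\ge0$. Then $\epsilon(\sigma\wedge\tau)+\epsilon(\sigma\vee\tau)=\epsilon(\sigma)+\epsilon(\tau)$, which gives the last claim. Choose a subsequence with $\epsilon(\tau_k)\le2^{-k}$. By the same identity, $\epsilon(\min_{n\le k\le N}\tau_k)\le2^{1-n}$. Let $N\to\infty$ and then $n\to\infty$. Lower semicontinuity and Fatou's lemma give $\epsilon(\liminf\tau_k)=0$. The upper limit is treated in the same way.
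\end{proof}

Uniqueness rests on the following idea. Suppose that stopping and continuing are both optimal at some time. Waiting for a further time of order $\eps$ costs $O(\eps)$. The noise observed meanwhile has size $\sqrt\eps$, and it can be used to gain a multiple of $\sqrt\eps$. We make this precise with a Cameron--Martin shift.

\begin{theorem}\label{thm:unique}
For every $c>0$ there is exactly one Bayes rule $\tau_c$. Every sequence of rules with $R_c(\tau_n)\to V(c)$ converges to $\tau_c$ in probability.
\end{theorem}

\begin{proof}
Bayes rules are a.s.\ finite. By Lemma \ref{lem:exist}, both claims follow if we show that any two Bayes rules $\sigma\le\tau$ are equal.

\emph{Step 1: $\P\{\Theta\le\sigma<\tau\}=0$.} For deterministic $s$, write
\[
Y_s-Y_{\tau\vee s}=U_s-cH_s,\qquad U_s:=1_{\{s<\Theta\le\tau\}},\quad H_s:=(\tau-\Theta\vee s)^+ .
\]
For $B\in\F_s$, replacing $\tau$ by $\tau\wedge s$ on $B$ cannot lower the risk. Hence $c\,\E[H_s;B]\le\E[U_s;B]$, and so
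\begin{equation}\label{opt}
c\,\E[ZH_s]\le\E[ZU_s]\qquad\text{for all $\F_s$-measurable }Z\ge0 .
\end{equation}

Fix $\eps>0$. Let $t_j=j\eps$ and $B_j=\{t_{j-1}\le\sigma<t_j\}\in\F^0_{t_j}$ for $j\ge1$. Define the translation
\[
\vartheta_j(e,X):=\bigl(e,\;X+\eps^{-1/2}((\cdot-t_j)^+\wedge\eps)\bigr).
\]
It preserves each $\F^0_t$ and leaves $B_j$ invariant. Put
\[
Z_j:=\exp\Bigl\{\frac{X_{t_{j+1}}-X_{t_j}}{\sqrt\eps}-\frac12\Bigr\},\qquad \Delta_j:=\int_{t_j}^{t_{j+1}}\mu_u\,du\ge0 .
\]
The Cameron--Martin theorem, applied for fixed $e$, gives
\begin{equation}\label{CM}
\E[\Xi\circ\vartheta_j]=\E\bigl[\Xi\,Z_j\,e^{-\Delta_j/\sqrt\eps}\bigr]\qquad\text{for measurable }\Xi\ge0 .
\end{equation}
Define two rules by
\[
\sigma':=t_{j+1},\qquad \rho:=(\tau\vee t_{j+1})\circ\vartheta_j\qquad\text{on }B_j .
\]
Write $s=t_{j+1}$. We have $\Delta_j=0$ wherever $U_s=1$, so $\E[Z_jU_s]\le1$ by \eqref{CM}. The variable $Z_j1_{B_j}$ is $\F_s$-measurable. Thus \eqref{CM} and \eqref{opt} yield
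\begin{align*}
\E[Y_{\sigma'}-Y_\rho;B_j]&=\E[Z_jU_s;B_j]-c\,\E\bigl[Z_je^{-\Delta_j/\sqrt\eps}H_s;B_j\bigr]\\
&\ge c\,\E\bigl[Z_j\bigl(1-e^{-\Delta_j/\sqrt\eps}\bigr)H_s;B_j\bigr].
\end{align*}
On $B_j\cap\{\Theta\le\sigma\}$ we have $H_s\ge(\tau-\sigma-2\eps)^+$. On $B_j$, set $\Delta=\Delta_j$ and $\xi_\eps=(W_{t_{j+1}}-W_{t_j})/\sqrt\eps$. Then $\xi_\eps$ is standard normal, and $Z_j\ge e^{\xi_\eps-1/2}$ on $B_j$. Now sum over $j$, and use $R_c(\sigma')\le V(c)+2c\eps$ and $R_c(\rho)\ge V(c)$. This gives
\[
\E\Bigl[e^{\xi_\eps-1/2}\;\frac{1-e^{-\Delta/\sqrt\eps}}{\sqrt\eps}\;(\tau-\sigma-2\eps)^+;\ \Theta\le\sigma\Bigr]\le2\sqrt\eps .
\]
As $\eps\to0$, the middle factor tends to $\mu_\sigma$ by right-continuity, while the law of $\xi_\eps$ does not change. Therefore $\mu_\sigma(\tau-\sigma)=0$ a.s.\ on $\{\Theta\le\sigma\}$. Since $\mu_\sigma>0$ there, Step 1 follows.

\emph{Step 2.} Suppose that $B=\{\sigma<\tau\}\in\F_\sigma$ has positive probability. By Step 1, $\sigma<\Theta$ a.s.\ on $B$. Let $\delta=1/(2c)$, and let $k\ge1$ be the least integer for which $q:=\P(B\cap\{\Theta\le\sigma+k\delta\})$ is positive. Postpone $\sigma$ by $k\delta$ on $B$. This lowers the false alarm probability by $q$ and raises the delay by at most $q\delta$. So the risk falls by at least $q/2$, a contradiction.
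\end{proof}

\begin{remark}\label{rem:random}
A randomized rule is a measurable family of rules indexed by an independent uniform variable, and its risk is the average of their risks. Hence $\tau_c$ is also the only Bayes rule among randomized rules.
\end{remark}

\begin{remark}\label{rem:counter}
Independence of the noise cannot be dropped. Suppose that the hazard of the change may depend on the past of $X$, as in \cite[Section 2]{Mou}. Then there can be exactly two Bayes rules, and randomization can be strictly better in the variational problem. An example is given in Appendix \ref{app:other}.
\end{remark}

\section{Dynamic programming operator}\label{sec:dp}

Assumption \ref{A1} is in force in Sections \ref{sec:dp}--\ref{sec:const}. For stopping times $S\le\rho$ and an $\F_S$-measurable $y\ge0$, the gain from waiting until $\rho$ is
\[
\Gamma(S,y,\rho):=F_\rho-F_S-c\int_S^\rho\Psi^{S,y}_t\,dt,
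\]
taken to be $0$ on $\{S=\infty\}$. By \eqref{reduction}, $R_c(\tau)=\E_0[G_0-\Gamma(0,F_0,\tau)]$.

For $t<s$ and a bounded $\H_s$-measurable random function $w$, define
\begin{equation}\label{J}
J_{t,s}[w](y):=\Bigl(\E_0\bigl[\Gamma(t,y,s)+w(\Psi^{t,y}_s)\bigm|\H_t\bigr]\Bigr)^+ .
\end{equation}
Fix an integer $n\ge1$, let $\delta=2^{-n}$, and let $t'$ be the first multiple of $\delta$ strictly after $t$. Going backward in time, put
\begin{equation}\label{wn}
w^n_t:=0\quad\text{for }t\ge n,\qquad w^n_t:=J_{t,t'}[w^n_{t'}]\quad\text{for }t<n .
\end{equation}

\begin{lemma}\label{lem:wn}
There is a version of $w^n_t(y)$ with values in $[0,G_t]$ that is $\mathbb H$-adapted and right-continuous in $t$, and is convex, nonincreasing and $cn$-Lipschitz in $y$. On $\{S<\infty\}$, $w^n_S(y)$ is the maximum of $\E_0[\Gamma(S,y,\rho)\mid\F_S]$ over stopping times $\rho$ with values in $\{S\}\cup(\delta\mathbb N\cap(S,n])$.
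\end{lemma}

\begin{proof}
Use backward induction over the intervals $[k\delta,(k+1)\delta)$. Integrate the expression inside the conditional expectation in \eqref{J} with respect to $X$ alone. For fixed $y$, the result $\xi_t(y)$ is bounded, $\H_\infty$-measurable and right-continuous in $t$, and it is at most $G_t$. The process $\Psi^{t,y}$ is affine in $y$, with a positive slope of mean one. Hence $\xi_t$ is convex, nonincreasing and $c(n-t)$-Lipschitz.

The optional projection of a bounded right-continuous process is right-continuous \cite[Theorem VI.47]{DM}. Take the $\mathbb H$-optional projection of $\xi(y)$ for rational $y$, extend it to all $y$ by the Lipschitz bound, and take the positive part. This is the required version.

Under $\P_0$, the increments of $X$ after $S$ form a Wiener process independent of $\H_\infty\vee\F_S$. Also, every $\mathbb H$-martingale is an $(\F_t)$-martingale, so the two optional projections of $\xi(y)$ coincide. Therefore \eqref{J} and \eqref{wn} remain valid with $(t,\H_t)$ replaced by $(S,\F_S)$. The last claim is then ordinary backward induction.
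\end{proof}

\begin{lemma}\label{lem:w}
The functions $w^n$ increase to a limit $w$, and almost surely
\begin{equation}\label{error}
0\le w_t(y)-w^n_t(y)\le c2^{-n}(1+y)+\Q\{\Theta>n\mid\H_t\}\qquad\text{for all }t,y .
\end{equation}
The limit is convex and nonincreasing in $y$, and $w_s(y')\to w_t(y)$ as $s\downarrow t$ and $y'\to y$. On $\{S<\infty\}$,
\begin{equation}\label{esssup}
w_S(y)=\operatorname*{ess\,sup}_{\rho\ge S}\E_0[\Gamma(S,y,\rho)\mid\F_S].
\end{equation}
\end{lemma}

\begin{proof}
The classes of stopping times in Lemma \ref{lem:wn} increase with $n$. Given $\rho\ge S$, put $\rho^n=S$ if $\rho=S$ or $S\ge n$, and $\rho^n=(\delta\lceil\rho/\delta\rceil)\wedge n$ otherwise. Then $F_{\rho^n}\ge F_\rho-G_n$ and $\rho^n\le\rho+\delta$. Since $\Psi^{S,y}-F$ is a martingale, the conditional mean of $\Psi^{S,y}$ at any bounded stopping time is at most $y+1$. So replacing $\rho$ by $\rho^n$ loses at most $c\delta(1+y)+\E_0[G_n\mid\F_S]$ in conditional mean.

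This proves \eqref{esssup}. It also proves \eqref{error}, first for rational $t,y$ and then, by Lemma \ref{lem:wn}, for all $t,y$. By Doob's inequality, $\sup_t\Q\{\Theta>n\mid\H_t\}$ decreases to $0$ a.s. The convergence is thus uniform in $t$ and locally uniform in $y$, and the remaining claims follow.
\end{proof}

\section{The value function and an optimal detection rule}\label{sec:rule}

Define
\[
\beta_t:=\inf\{y\ge0:w_t(y)=0\}\in[0,\infty],\qquad b_t:=\frac{\beta_t}{\beta_t+G_t},
\]
with $b_t=1$ if $\beta_t=\infty$ and $b_t=0$ if $G_t=0$. We have $w_t(y)=0$ if and only if $y\ge\beta_t$. By Lemma \ref{lem:w}, $\beta$ is $\mathbb H$-optional and
\begin{equation}\label{lsc}
\beta_t\le\liminf_{s\downarrow t}\beta_s\qquad\text{for all }t .
\end{equation}

\begin{lemma}\label{lem:restart}
The stopping time $\sigma(y):=\inf\{t\ge S:\Psi^{S,y}_t\ge\beta_t\}$ maximizes $\E_0\Gamma(S,y,\rho)$ over $\rho\ge S$, and the maximum is $\E_0[w_S(y);S<\infty]$.
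\end{lemma}

\begin{proof}
The process $1-\Gamma(S,y,\cdot)$ is nonnegative and lower semicontinuous, so Lemma \ref{lem:exist} gives a maximizer $\rho$. The maximum is as stated by Lemmas \ref{lem:wn} and \ref{lem:w}. We have $w_\rho(\Psi^{S,y}_\rho)=0$ on $\{\rho<\infty\}$, since otherwise some continuation from Lemma \ref{lem:wn} would improve on $\rho$. Hence $\sigma:=\sigma(y)\le\rho$. By \eqref{lsc}, $w_\sigma(\Psi^{S,y}_\sigma)=0$ on $\{\sigma<\infty\}$. So, by \eqref{esssup}, the expected gain between $\sigma$ and $\rho$ is at most zero, and $\sigma$ is a maximizer.
\end{proof}

To characterize $\beta$, we reflect $\Psi$ downward at it:
\[
\bar\Psi^S_t:=\inf_{S\le u\le t}\Psi^{u,\beta_u}_t,\qquad t\ge S .
\]

\begin{theorem}\label{thm:threshold}
Suppose that Assumption \ref{A1} holds.
\begin{enumerate}
\item[(i)] The Bayes rule and the minimal risk are
\[
\tau_c=\inf\{t\ge0:\Pi_t\ge b_t\},\qquad V(c)=\E_0[G_0-w_0(F_0)].
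\]
The threshold $b$ is $\mathbb H$-optional. It does not change if $F$ is replaced by $\pi+(1-\pi)F$ with $\pi\in[0,1)$.
\item[(ii)] Up to indistinguishability, $\beta$ is the only $[0,\infty]$-valued optional process that satisfies \eqref{lsc} and, for every stopping time $S$,
\begin{equation}\label{backward}
c\,\E_0\Bigl[\int_S^\infty\bar\Psi^S_t\,dt\Bigm|\F_S\Bigr]=G_S\qquad\text{on }\{S<\infty\}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Apply Lemma \ref{lem:restart} with $S=0$ and $y=F_0$. The inequality $\Psi_t\ge\beta_t$ is equivalent to $\Pi_t\ge b_t$, and uniqueness is Theorem \ref{thm:unique}. The replacement of $F$ multiplies both $\beta$ and $G$ by $1-\pi$.

(ii) We start with identities that hold for any $\beta$ satisfying \eqref{lsc}. Put $\ell_u:=(\beta_u-\Psi^{S,0}_u)L_S/L_u$. Then $\sigma(y)=\inf\{u\ge S:\ell_u\le y\}$, and this infimum is attained when it is finite. By \eqref{Psi},
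\begin{equation}\label{ell}
\bar\Psi^S_t-\Psi^{S,y}_t=\frac{L_t}{L_S}\Bigl(\inf_{S\le u\le t}\ell_u-y\Bigr).
\end{equation}
Consequently,
\begin{equation}\label{flow}
\bar\Psi^S\ge\Psi^{S,y}\ \text{ on }[S,\sigma(y)),\qquad \bar\Psi^S=\bar\Psi^{\sigma(y)}\le\Psi^{S,y}\ \text{ on }[\sigma(y),\infty).
\end{equation}

\emph{The process $\beta$ solves \eqref{backward}.} The function $\varphi(y):=\E_0[w_S(y);S<\infty]$ is convex and continuous on $[0,\infty)$. By Lemma \ref{lem:restart}, $-c\,\E_0\int_S^{\sigma(y)}(L_t/L_S)\,dt$ is a subgradient at $y>0$. Its absolute value is at most $1/y$, because $\varphi(y)\ge0$. Hence $\sigma(y)\downarrow S$ as $y\to\infty$, and $\varphi(y)\le\E_0[F_{\sigma(y)}-F_S]\to0$. Integrating the subgradient and using \eqref{ell} and \eqref{flow}, we get
\[
\varphi(0)=c\,\E_0\int_S^\infty\frac{L_t}{L_S}\Bigl(\inf_{S\le u\le t}\ell_u\Bigr)^+dt=c\,\E_0\int_S^{\sigma(0)}(\bar\Psi^S_t-\Psi^{S,0}_t)\,dt .
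\]
Since also $\varphi(0)=\E_0\Gamma(S,0,\sigma(0))$, it follows that $\E_0[F_{\sigma(0)}-F_S]=c\,\E_0\int_S^{\sigma(0)}\bar\Psi^S_t\,dt$.

Let $S_0=S$, and let $S_{k+1}$ be the time $\sigma(0)$ constructed from $S_k$. Put $S_\infty=\lim S_k$ and $F^*=\lim F_{S_k}$. Summing the last identity and using \eqref{flow} gives
\begin{equation}\label{sum}
\E_0[F^*-F_S]=c\,\E_0\int_S^{S_\infty}\bar\Psi^S_t\,dt .
\end{equation}
On $\{S_\infty=\infty\}$ we have $F^*=1$. On $\{S_\infty<\infty\}$ we have $\beta_{S_{k+1}}\le\Psi^{S_k,0}_{S_{k+1}}\to0$, and we show that $F^*=1$ there too. Fix $y>0$ and let
\[
g(t):=\E_0[F_{S_k+t}-F_{S_k};\ S_k<\infty,\ \beta_{S_k}\le y].
\]
On this event $w_{S_k}(y)=0$. By \eqref{esssup}, $g(t)\le c\int_0^t(y+g(u))\,du$, so $g(t)\le ye^{ct}$ by Gronwall's inequality. Letting $k\to\infty$, Fatou's lemma gives
\[
\E_0[F_{S_\infty+t/2}-F^*;\ S_\infty<\infty]\le ye^{ct}.
\]
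Let $y\to0$ and then $t\to\infty$ to obtain $F^*=1$. It follows that $\bar\Psi^S_t\le\Psi^{S_k,\beta_{S_k}}_t\to0$ for $t\ge S_\infty$. So \eqref{sum} reads $\E_0G_S=c\,\E_0\int_S^\infty\bar\Psi^S_t\,dt$. Applying this to the stopping time equal to $S$ on $B\in\F_S$ and to $\infty$ elsewhere proves \eqref{backward}.

\emph{Uniqueness.} Let $\beta'$ be any solution, and define $\bar\Psi$, $\ell$ and $\sigma(y)$ from $\beta'$. For $\rho\ge S$ we have $\bar\Psi^\rho\ge\bar\Psi^S$ on $[\rho,\infty)$. Subtracting \eqref{backward} at $\rho$ from \eqref{backward} at $S$ gives
\[
\E_0[\Gamma(S,y,\rho)\mid\F_S]\le c\,\E_0\Bigl[\int_S^\infty(\bar\Psi^S_t-\Psi^{S,y}_t)^+dt\Bigm|\F_S\Bigr].
\]
By \eqref{flow}, equality holds for $\rho=\sigma(y)$. So the right side equals $w_S(y)$. By \eqref{ell} and \eqref{lsc}, it vanishes exactly when $y\ge\ell_S=\beta'_S$. Thus $\beta'_S=\beta_S$ a.s.\ for every finite $S$, and the optional section theorem completes the proof.
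\end{proof}

\section{Constant thresholds}\label{sec:const}

Write $\tau^r:=\inf\{t\ge0:\Pi_t\ge r\}$ for $r\in[0,1]$.

\subsection{Explicit solution for marked Poisson shocks}

In this subsection each shock carries an observed mark $q$, the probability that it triggers the change. The change may also occur spontaneously at a rate $\gamma$.

\begin{assumption}\label{A2}
The shocks $(t_i,q_i)$ are the atoms of an $\mathbb H$-Poisson random measure $M$ on $(0,\infty)\times(0,1]$ with intensity $dt\,\Lambda(dq)$, and
\[
G_t=(1-\pi)e^{-\gamma t}\prod_{t_i\le t}(1-q_i),\qquad \kappa:=\gamma+\int q\,\Lambda(dq)\in(0,\infty),
\]
where $\pi\in[0,1)$ and $\gamma\ge0$.
\end{assumption}

The measure $\Lambda$ may be infinite. Shiryaev's model is $\Lambda=0$, and Sezer's is $\gamma=0$, $\Lambda=\lambda\delta_p$. By Appendix \ref{app:filter}, under $\P$ the process $\Pi$ is strong Markov and satisfies
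\begin{equation}\label{SDE}
d\Pi_t=\mu\Pi_t(1-\Pi_t)\,d\widehat W_t+(1-\Pi_{t-})\Bigl(\gamma\,dt+\int q\,M(dt,dq)\Bigr),\qquad\Pi_0=\pi,
\end{equation}
with a Wiener process $\widehat W$. For $0<y\le z<1$, put
\[
a(z):=\tfrac12\mu^2z^2(1-z)^2,\qquad K(y,z):=\gamma(1-y)+\int\min\{z-y,\,q(1-y)\}\,\Lambda(dq),
\]
and let $\K\phi(z):=\int_0^zK(y,z)\phi(y)\,dy$. The kernel $K$ is continuous, at most $\kappa$, nondecreasing in $z$, and positive for $y<z$. For $\pi\in(0,1)$, define
\begin{equation}\label{mpi}
m_\pi:=\sum_{k\ge0}(a^{-1}\K)^k\Bigl[\frac{(\cdot-\pi)^+}{a}\Bigr].
\end{equation}
This Volterra series has nonnegative terms and converges locally uniformly on $(0,1)$. Its sum vanishes on $(0,\pi]$ and solves $am_\pi=(\cdot-\pi)^++\K m_\pi$.

\begin{lemma}\label{lem:occ}
The limit $m(z):=\lim_{\pi\downarrow0}m_\pi(z)/m_\pi(1/2)$ exists on $(0,1)$. It is positive, continuous and integrable near $0$, and it solves $am=\K m$. For $0<\pi<r<1$, the measure $O_{\pi,r}(dz):=\E\int_0^{\tau^r}1_{\{\Pi_t\in dz\}}\,dt$ has the density
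\begin{equation}\label{occ}
o_{\pi,r}(z)=\frac{m_\pi(r)}{m(r)}\,m(z)-m_\pi(z),\qquad0<z<r .
\end{equation}
\end{lemma}

\begin{proof}
Write $O=O_{\pi,r}$. By \eqref{SDE}, $1\ge\E\Pi_{\tau^r\wedge t}\ge\kappa(1-r)\E(\tau^r\wedge t)$. So $O$ has mass at most $1/(\kappa(1-r))$. It is carried by $(0,r)$.

Let $\phi$ be continuous with compact support in $(0,r)$, and put $\Phi(y)=\int(z-y)^+\phi(z)\,dz$. Then $\Phi$ is $C^2$ and vanishes on $[r,1]$. The generator of $\Pi$ maps it to $a(y)\phi(y)-\int_y^rK(y,z)\phi(z)\,dz$. Dynkin's formula and Fubini's theorem give
\[
\int a\phi\,dO=\int\phi(z)\Bigl[\int_{(0,z)}K(y,z)\,O(dy)-(z-\pi)^+\Bigr]dz .
\]
Hence $O$ has a density $o$, continuous on $(0,r]$, with
\begin{equation}\label{oeq}
ao=\K o-(\cdot-\pi)^+ .
\end{equation}
Up to time $\tau^r$, a mark $q$ moves $\Pi\wedge r$ from $y$ by $\min\{r-y,q(1-y)\}$. Taking expectations in \eqref{SDE} with the jumps truncated in this way gives $r-\pi=\K o(r)$. Thus $o(r)=0$.

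By \eqref{oeq}, $n_{\pi,r}:=o+m_\pi$ is a nonnegative, nonzero, integrable solution of $an=\K n$ on $(0,r]$. Away from $0$ this is a regular Volterra equation. So a solution is determined by its restriction to any interval $(0,y)$, and it extends uniquely to $(0,1)$. In particular, $n_{\pi,r}$ does not vanish identically near $0$, and hence it is positive everywhere.

We claim that all the functions $n_{\pi,r}$ are proportional. Take $0<y<\pi<r\le r'<1$ and restrict all measures to $(0,y)$, where $m_\pi=0$. Since $\Pi$ has no downward jumps, it can enter $(0,y)$ only through $y$. By the strong Markov property, $O_{\pi,r}$ is a multiple of $O_{y,r}$. Likewise $O_{y,r'}=O_{y,r}+\chi O_{y,r'}$, where $\chi$ is the probability that $\Pi$, started at $y$, returns to $y$ between $\tau^r$ and $\tau^{r'}$. So $O_{\pi,r}$ is a multiple of $O_{y,r'}$ on $(0,y)$. Any two pairs $(\pi,r)$ can be compared with a common pair $(y,r')$, which proves the claim.

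Let $m$ be the common solution, normalized by $m(1/2)=1$. Then $o(r)=0$ gives \eqref{occ}. To identify $m$ as the stated limit, note that $o(z)\le1/((1-r)a(z))$ by \eqref{oeq}. On the other hand,
\[
a(r)m_\pi(r)\ge\int_\pi^{r/2}K(y,r)\frac{y-\pi}{a(y)}\,dy\longrightarrow\infty\qquad\text{as }\pi\downarrow0 .
\]
Dividing \eqref{occ} by $m_\pi(r)$ shows that $m_\pi(z)/m_\pi(r)\to m(z)/m(r)$ for all $z\le r<1$.
\end{proof}

Equations \eqref{SDE} and \eqref{occ} give the performance of every threshold rule. For $0<\pi<r<1$,
\begin{equation}\label{AD}
A(\tau^r)=1-\pi-\kappa\int_0^r(1-z)\,o_{\pi,r}(z)\,dz,\qquad D(\tau^r)=\int_0^rz\,o_{\pi,r}(z)\,dz .
\end{equation}

\begin{theorem}\label{thm:closed}
Suppose that Assumptions \ref{A1} and \ref{A2} hold, and let $f(z):=cz-\kappa(1-z)$. The equation
\begin{equation}\label{root}
\int_0^rf(z)\,m(z)\,dz=0
\end{equation}
has a unique root $r_c\in(0,1)$. For every $\pi\in[0,1)$ the Bayes rule is $\tau^{r_c}$. The minimal risk is $1-\pi$ for $\pi\ge r_c$, it is
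\begin{equation}\label{Vformula}
1-\pi-\int_\pi^{r_c}f(z)\,m_\pi(z)\,dz\qquad\text{for }0<\pi<r_c,
\end{equation}
and at $\pi=0$ it is the limit of \eqref{Vformula}.
\end{theorem}

\begin{proof}
On $\{G_t>0\}$, the ratios $(G_{t+s}/G_t)_{s\ge0}$ are independent of $\H_t$, and their law does not depend on $t$. By \eqref{wn} and \eqref{error}, $w_t(y)=G_t\,\omega(y/G_t)$ for a deterministic continuous function $\omega$. This holds first for dyadic $t$, and then for all $t$ by right-continuity. Theorem \ref{thm:threshold} now shows that the minimal risk is continuous in $\pi$, and that $\tau_c=\tau^{r^\circ}$ for some $r^\circ\in[0,1]$ not depending on $\pi$.

Let $I(r)$ be the left side of \eqref{root}. The function $f$ changes sign once, from negative to positive. Since $\K m$ is nondecreasing, $m(z)$ is at least a constant times $(1-z)^{-2}$ near $1$, and so $I(1-)=\infty$. Hence $I$ has a unique root $r_c$, and it is negative before $r_c$ and positive after it.

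Fix $\pi\in(0,1)$. The function $h:=m_\pi/m$ is continuous and vanishes on $(0,\pi]$. It is nondecreasing because the density \eqref{occ} is nonnegative for every $r$. By \eqref{AD} and integration by parts, for $\pi<r<1$,
\begin{equation}\label{Rr}
R_c(\tau^r)=1-\pi+h(r)I(r)-\int_\pi^rf(z)m_\pi(z)\,dz=1-\pi+\int_\pi^rI\,dh .
\end{equation}
For $r\le\pi$ the risk is $1-\pi$. So $r_c$ minimizes $R_c(\tau^r)$ over $r\in[0,1)$. The value $r=1$ is no better: since $A(\tau^r)\le1-r$, we have $R_c(\tau^1)\ge\lim_{r\uparrow1}cD(\tau^r)=\lim_{r\uparrow1}R_c(\tau^r)$.

Thus $\tau^{r_c}$ is a Bayes rule for every $\pi\in(0,1)$. If $r_c\ne r^\circ$, a value of $\pi$ between them would contradict Theorem \ref{thm:unique}. So $r_c=r^\circ$, which also settles the case $\pi=0$. Finally, \eqref{Vformula} is \eqref{Rr} at $r=r_c$.
\end{proof}

For $\Lambda=0$, the equation $am=\K m$ shows that $m$ is proportional to $a(z)^{-1}(z/(1-z))^{\theta}e^{-\theta/z}$, where $\theta=2\gamma/\mu^2$. Then \eqref{root} is Shiryaev's equation for the threshold.

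For Sezer's model, let $\theta_1>1$ and $\theta_2<0$ be the roots of $\theta(\theta-1)=2\lambda/\mu^2$. As in \cite{Sez}, the functions $\psi(z)=z^{\theta_1}(1-z)^{\theta_2}$ and $\eta(z)=z^{\theta_2}(1-z)^{\theta_1}$ solve $av''=\lambda v$, and their Wronskian is $\theta_1-\theta_2$. Put $\mathbb S(y)=y+p(1-y)$ and
\[
g(z,y):=\frac{\psi(z)\eta(y)-\psi(y)\eta(z)}{\theta_1-\theta_2}\,1_{\{y<z\}},\qquad \mathcal T\phi(z):=\frac1{a(z)}\int_0^1g(z,\mathbb S(y))\,\phi(y)\,dy,
\]
with $\mathcal T=0$ if $p=1$.

\begin{corollary}\label{cor:finite}
If $\gamma=0$ and $\Lambda=\lambda\delta_p$, then Theorem \ref{thm:closed} holds with $\kappa=\lambda p$ and
\[
m=C\sum_{k\ge0}(-\lambda)^k\mathcal T^k\Bigl[\frac\psi a\Bigr],\qquad m_\pi=\sum_{k\ge0}(-\lambda)^k\mathcal T^k\Bigl[\frac{g(\cdot,\pi)}a\Bigr],
\]
where $C>0$ is a normalizing constant. For $k\ge1$, the $k$th terms vanish on $(0,1-(1-p)^k]$. So both sums are finite at every point.
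\end{corollary}

\begin{proof}
Here $K(y,z)=\lambda[(z-y)^+-(z-\mathbb S(y))^+]$. So $v=am$ satisfies $v(0+)=0$ and $v''=\lambda v/a-\lambda\nu$, where $\nu$ is the image of $m(y)\,dy$ under $\mathbb S$. Variation of constants gives $m=C\psi/a-\lambda\mathcal Tm$; there is no multiple of $\eta$ because $\eta(0+)=\infty$. For $v=am_\pi$, the equation has the additional term $\delta_\pi$, and $v=0$ on $(0,\pi]$. This gives $m_\pi=g(\cdot,\pi)/a-\lambda\mathcal Tm_\pi$. Now iterate. The function $\mathcal T\phi$ always vanishes on $(0,p]$, and it vanishes on $(0,\mathbb S(y)]$ if $\phi$ vanishes on $(0,y]$.
\end{proof}

\begin{remark}
On $(0,p]$ only the term $k=0$ is present. Solving \eqref{root} there gives
\[
r_c=\frac{\theta_1p}{(\theta_1-1)c/\lambda+\theta_1p}\qquad\text{whenever }c\ge\frac{\lambda\theta_1(1-p)}{\theta_1-1}.
\]
So the lower bound in \cite[Remark 3.3]{Sez} is exact in this range.
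\end{remark}

\begin{remark}
The benefit of observing the shocks is illustrated numerically in \cite{Sez}. In that model it is strict whenever $0<\pi<r_c$. Indeed, $\tau^{r_c}=T_1$ with positive probability. A rule based on $X$ alone equals $T_1$ with probability zero, by independence under $\P_0$. By Theorem \ref{thm:unique}, the best such rule has a strictly larger risk.
\end{remark}

\subsection{A characterization of Poisson shocks}

The next result is proved in Appendix \ref{app:other}.

\begin{theorem}\label{thm:converse}
Let $N$ be an $\mathbb H$-adapted point process with finite arrival times $0<T_1<T_2<\cdots\uparrow\infty$. Suppose that Assumption \ref{A1} holds with $G_t=(1-\pi)(1-p)^{N_t}$, where $0<p<1$. The following are equivalent.
\begin{enumerate}
\item[(i)] $N$ is a homogeneous Poisson process with respect to $\mathbb H$.
\item[(ii)] For all $\pi\in[0,1)$ and $c>0$, the Bayes rule is $\tau^r$ for some constant $r$.
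\item[(iii)] For one $\pi\in(0,p)$ and all $c>0$, the Bayes rule is $\tau^r$ for some constant $r$.
\end{enumerate}
\end{theorem}

\section{Variational formulation}\label{sec:var}

We return to the general model of Section \ref{sec:problem}, without Assumptions \ref{A1} and \ref{A2}. We follow the Lagrangian method of \cite{Sh}. It requires the false alarm probability of the Bayes rule to be continuous in $c$, and we obtain this from uniqueness. Let
\[
\alpha_0:=\inf\{A(\tau):D(\tau)=0\}.
\]

\begin{lemma}\label{lem:cont}
The rules $\tau_c$ are nonincreasing in $c$. The functions $c\mapsto A(\tau_c)$ and $c\mapsto D(\tau_c)$ are continuous, and $V'(c)=D(\tau_c)$. Moreover, $A(\tau_c)\to0$ as $c\to0$, and $A(\tau_c)\to\alpha_0$ as $c\to\infty$. The infimum $\alpha_0$ is attained.
\end{lemma}

\begin{proof}
For $c<c'$ we have
\[
R_c(\tau_c\vee\tau_{c'})+R_{c'}(\tau_c\wedge\tau_{c'})=V(c)+V(c')-(c'-c)\bigl[D(\tau_{c'})-D(\tau_c\wedge\tau_{c'})\bigr].
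\]
The bracket is nonnegative. So $\tau_c\vee\tau_{c'}$ is a Bayes rule for $c$, and it equals $\tau_c$ by Theorem \ref{thm:unique}.

The function $V$ is concave and hence continuous. If $c_n\to c$, then $R_c(\tau_{c_n})\le\max\{1,c/c_n\}V(c_n)\to V(c)$. By Theorem \ref{thm:unique}, $\tau_{c_n}\to\tau_c$ in probability. Fatou's lemma gives $\liminf A(\tau_{c_n})\ge A(\tau_c)$ and $\liminf D(\tau_{c_n})\ge D(\tau_c)$. Since $A+cD$ converges along this sequence, both terms converge. Thus $D(\tau_c)$ is a continuous supergradient of $V$, and it is the derivative.

For every $t$ we have $A(\tau_c)\le V(c)\le\P\{\Theta>t\}+ct$, which gives the limit as $c\to0$. As $c\to\infty$, the rules $\tau_c$ decrease to a rule $\tau_\infty$. We have $D(\tau_\infty)\le D(\tau_c)\le1/c$, so $D(\tau_\infty)=0$. By monotone convergence, $A(\tau_c)\uparrow A(\tau_\infty)$. Since $A(\tau_c)\le V(c)\le\alpha_0$, we conclude that $A(\tau_\infty)=\alpha_0$.
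\end{proof}

\begin{theorem}\label{thm:var}
If $\alpha\ge\alpha_0$, some rule satisfies $A(\tau)\le\alpha$ with zero delay. If $0<\alpha<\alpha_0$, there is $c>0$ with $A(\tau_c)=\alpha$. The rule $\tau_c$ is then the unique minimizer of $D(\tau)$ subject to $A(\tau)\le\alpha$, even among randomized rules.
\end{theorem}

\begin{proof}
The first claim and the existence of $c$ follow from Lemma \ref{lem:cont}. If $A(\tau)\le\alpha$ and $D(\tau)\le D(\tau_c)$, then $R_c(\tau)\le V(c)$. Hence $\tau=\tau_c$ by Theorem \ref{thm:unique} and Remark \ref{rem:random}.
\end{proof}

\begin{remark}
Under Assumption \ref{A1}, the solution is the threshold rule of Theorem \ref{thm:threshold}. If Assumption \ref{A2} also holds, $\pi>0$ and $\alpha<1-\pi$, no search over $c$ is needed. The solution is $\tau^r$, where $r$ solves $A(\tau^r)=\alpha$ with $A$ given by \eqref{AD}. By \eqref{root}, the corresponding multiplier is
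\[
c=\kappa\,\frac{\int_0^r(1-z)m(z)\,dz}{\int_0^rz\,m(z)\,dz}.
\]
\end{remark}

\appendix

\section{On the conditional probability process}\label{app:filter}

Suppose that Assumption \ref{A1} holds. Given $e$, the law of $X$ on $[0,t]$ has density $L_t/L_{\Theta\wedge t}$ with respect to the Wiener measure. Under $\P_0$, the conditional distribution function of $\Theta$ given $\H_\infty$ and $X$ is $F$. So, for $B\in\F^0_t$,
\[
\P(B\cap\{\Theta\le t\})=\E_0[\Psi_t;B],\qquad \P(B\cap\{\Theta>t\})=\E_0[G_t;B].
\]
By right-continuity, these identities extend to $B\in\F_t$. Hence $Z_t:=\Psi_t+G_t>0$ is the density of $\P$ with respect to $\P_0$ on $\F_t$, and $\Pi=\Psi/Z$. Integrating $\P\{\Theta\le t<\tau\}=\E_0[\Psi_t;\tau>t]$ over $t$ gives the formula for $D(\tau)$. For fixed $e$, the event $\{\tau<\Theta\}$ depends only on the path of $X$ before $\Theta$. So $A(\tau)=\P_0\{\tau<\Theta\}=\E_0G_\tau$, and \eqref{reduction} is proved.

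Next, $dZ=\mu\Psi\,dX=\mu\Pi Z\,dX$, so $Z$ is continuous. By It\^o's formula,
\[
d\Pi_t=\mu\Pi_t(1-\Pi_t)\,d\widehat W_t+\frac{dF_t}{Z_t},\qquad\widehat W_t:=X_t-\mu\int_0^t\Pi_s\,ds .
\]
By Girsanov's theorem, $\widehat W$ is a $(\P,(\F_t))$-Wiener process. Under Assumption \ref{A2}, $M$ keeps its compensator under $\P$, because $Z$ is continuous. Also $dF_t=G_{t-}(\gamma\,dt+\int q\,M(dt,dq))$ and $G_{t-}/Z_t=1-\Pi_{t-}$. This gives \eqref{SDE}. Its coefficients are Lipschitz on $[0,1]$, so $\Pi$ is strong Markov.

\section{Other proofs}\label{app:other}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Theorem \ref{thm:closed} shows that (i) implies (ii), and (ii) implies (iii). Assume (iii).

We use the following support property. Fix $e$. Between shocks, a suitable path of $X$ steers $\Pi$ along any prescribed continuous path in $(0,1)$. At a shock, $\Pi$ jumps from $z$ to $z+p(1-z)$. So, if $r>p$, the process can be kept below $r$ for any finite time by making it small before each shock. Moreover, $\Pi$ depends continuously on $X$, uniformly on compact intervals, and the Wiener measure charges every nonempty open set.

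\emph{Step 1.} For $\pi\le r<r'\le1$, the event $\{\tau^r<T_1\le\tau^{r'}\}$ has positive $\P_0$-probability. So $A(\tau^r)=\E_0G_{\tau^r}$ is strictly decreasing on $[\pi,1]$. Since $\Psi>0$, only $\tau=0$ has zero delay, and $\alpha_0=1-\pi$. By Lemma \ref{lem:cont} and (iii), every $\tau^r$ with $r\in(\pi,1)$ is therefore the Bayes rule for some cost $c(r)$, and $c(r)$ decreases in $r$.

\emph{Step 2.} Fix $r\in(p,1)$, and let $b$ be the threshold for the cost $c(r)$. We show that $b_t=r$ for all $t>0$. For almost every $e$, we have $\inf\{t:\Pi_t\ge b_t\}=\tau^r$ for almost every $X$. Given $t>0$ and $\eps>0$, there is a nonempty open set of paths on which $\tau^r>t$ and $\Pi_t>r-\eps$. Hence $b_t\ge r$. Given an open time interval without shocks, there is a nonempty open set of paths on which $\tau^r$ lies in this interval, and then $\Pi_{\tau^r}=r$. Hence $b\le r$ on a dense set of times. By \eqref{lsc} and the right-continuity of $G$, we get $b\le r$ everywhere.

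\emph{Step 3.} Thus \eqref{backward} holds for all $S>0$ with $c=c(r)$ and $\beta=Gr/(1-r)$. Let $r\downarrow p$. Then $c(r)$ increases to a limit $c_0\le c(p)<\infty$, and $\bar\Psi^S$ decreases. By dominated convergence, \eqref{backward} holds for all $S>0$ with $c=c_0$ and $\beta=Gp/(1-p)$.

Fix $t>0$ and let $T$ be the first shock after $t$. For $t\le u<T$ we have $\Psi^{u,\beta_u}_T\ge pG_{T-}=\beta_T$. So $\bar\Psi^t=\bar\Psi^T$ on $[T,\infty)$. For $s\in[t,T)$ we have $\bar\Psi^t_s=\beta_t\min_{t\le u\le s}L_s/L_u$. Subtracting \eqref{backward} at $T$ from \eqref{backward} at $t$, and dividing by $pG_t$, gives
\begin{equation}\label{memory}
1=\int_0^\infty\Q\{N_{t+s}=N_t\mid\H_t\}\,k(s)\,ds,\qquad k(s):=\frac{c_0}{1-p}\,\E_0\min_{0\le u\le s}\frac{L_s}{L_u}>0 .
\end{equation}

\emph{Step 4.} Take $t_0>0$ and $B\in\H_{t_0}$ with $\Q(B)>0$. Let $v(t)=\Q(B\cap\{N_{t_0+t}=N_{t_0}\})$. By \eqref{memory},
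\[
v(t)=\int_0^\infty v(t+s)k(s)\,ds\qquad\text{for all }t\ge0 .
\]
We apply the theorem of Lau and Rao \cite{LR}, in the following special case. If $k>0$ is locally integrable, every nonnegative, locally integrable solution of this equation is almost everywhere of the form $Ce^{-\lambda t}$.

By right-continuity, $v(t)=\Q(B)e^{-\lambda t}$. Here $\lambda$ is determined by $\int_0^\infty e^{-\lambda s}k(s)\,ds=1$, so it does not depend on $B$ or $t_0$. It is positive because $v(\infty)=0$. Therefore $\Q\{N_{t_0+t}=N_{t_0}\mid\H_{t_0}\}=e^{-\lambda t}$, and by right-continuity this also holds for $t_0=0$. By successive conditioning, given $\H_{t_0}$, a finite union $U$ of intervals after $t_0$ contains no shock with probability $e^{-\lambda|U|}$. By R\'enyi's theorem \cite[Section 3.4]{Kin}, a simple point process with these void probabilities is Poisson with rate $\lambda$. This proves (i).
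\end{proof}

\begin{proof}[The example in Remark \ref{rem:counter}]
Suppose there is no side information, and let $F$ be a nondecreasing adapted functional of the path. Let $\Theta$ be the first time at which $F$, evaluated on $W$, reaches an independent uniform variable. Put $X_t=W_t+\mu(t-\Theta)^+$. By Girsanov's theorem, \eqref{reduction} still holds.

Take $c=\mu^2$ and $\pi\in(0,1)$, and let
\[
\sigma:=1\wedge\inf\Bigl\{t:c\pi\int_0^tL_s\,ds=1-\pi\Bigr\}.
\]
Put $F_t=\pi$ for $t<\sigma$ and $F_\sigma=\pi+c\pi\int_0^\sigma L_s\,ds$. After $\sigma$, let $dF=\frac c2\Psi\,dt$ until $F$ reaches $1$. During this last phase $\Psi_t=\Psi_\sigma e^{\mu(X_t-X_\sigma)}$. The integral of this expression over $[\sigma,\infty)$ diverges $\P_0$-a.s. So $F$ does reach $1$, and $\Theta<\infty$.

The process $G_t+c\int_0^t\Psi_s\,ds$ equals $1-\pi$ at $t=0$ and at $t=\sigma$, and it is strictly larger at all other times. By Blumenthal's zero--one law, there are exactly two Bayes rules, $0$ and $\sigma$. Let $A(\sigma)<\alpha<1-\pi$. A mixture of the two rules has false alarm probability $\alpha$ and delay $(1-\pi-\alpha)/c$. The rule $\sigma$ has a larger delay. Any other nonrandomized rule with $A(\tau)\le\alpha$ satisfies $A(\tau)+cD(\tau)>1-\pi$, so it has a larger delay as well.
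\end{proof}

\end{document}
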